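\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hm}{\mathbb H^-}
\newcommand{\Hp}{\mathbb H^+}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ii}{\mathrm i}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The lecture hall Schur process]{The lecture hall Schur process and arctic curves of unbounded lecture hall tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Keating and Nicoletti asked for the asymptotic behavior of unbounded lecture hall tableaux with weight $q^{|T|}$, for their geodesics, and for a lecture hall analogue of the Schur process. We answer these questions. We construct a determinantal process with commuting transition matrices that contains the $q$-weighted tableaux. For $n$ rows, $q=e^{-\gamma/n}$ and an arbitrary limiting profile, we compute the limit shape and prove the arctic curve phenomenon. The liquid region crosses infinitely many lines of octagons of the underlying dimer lattice. Its boundary is the envelope of geodesics that are refracted at each of these lines. We determine the local statistics at every liquid point, including those on the lines of octagons, and show that the fluctuations along these lines are those of a single Gaussian free field.
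\end{abstract}

\maketitle

\section{Introduction}

Lecture hall tableaux were defined by Corteel and Kim \cite{CK} in connection with multivariate little $q$-Jacobi polynomials. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition, and give its cell $(i,j)$ the label $c=n+j-i$. A \emph{lecture hall tableau} of shape $\lambda$ is a filling $T$ by non-negative integers such that $T(i,j)/c$ decreases weakly along rows and strictly down columns.

Corteel, Keating and Nicoletti \cite{CKN} studied these tableaux as non-intersecting paths, and as dimers on a non-periodic lattice of hexagons and octagons. For uniform tableaux with $T(i,j)<tc$ and $t$ proportional to $n$, they predicted the arctic curve by two heuristic methods. The limit shape and Gaussian fluctuations of this bounded model were later established by Li, Keating and Prause \cite{LKP}. The last section of \cite{CKN} asks what happens when the bound is removed and $T$ has weight $q^{|T|}$, where $|T|$ is the sum of the entries. It also asks for the geodesics of that model, for a ``lecture hall Schur process'', and for a rigorous study of the dimer model. These problems are the subject of this paper.

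Fix $0<q<1$, $0<\beta\le1$ and a bounded sequence $\alpha_0,\alpha_1,\dots$ of positive numbers. The \emph{lecture hall Schur process} is the probability measure on tableaux of shape $\lambda$ proportional to
\begin{equation}\label{weight}
q^{|T|}\prod_{(i,j)\in\lambda}\ \prod_{0\le l<\lfloor T(i,j)/c\rfloor}\frac{\alpha_l+\beta q^c}{1+\alpha_{l+1}q^c}.
\end{equation}
When all $\alpha_l$ and $\beta$ equal $1$, this is $q^{|T|}$. When $\alpha_l\alpha_{l+1}=\beta$ for all $l$, it is the two-parameter refinement considered in \cite{CK}. We justify the name in Section \ref{combi}.

We let $n\to\infty$ with $q=e^{-\gamma/n}$, keeping $\gamma>0$, $\beta$ and the $\alpha_l$ fixed. Put $a_i=\lambda_i+n-i$. We assume throughout that $a_1\le Mn$ and that $\frac1n\sum_i\delta_{a_i/n}$ converges weakly to a measure $\mu$, which then has a density bounded by $1$. For the freezing statement we also need $\lambda$ to have \emph{no outliers}. This means that if the density of $\mu$ is $0$ (respectively $1$) near a compact interval $J$ of $[0,\infty)$, then for large $n$ no integer (respectively every integer) in $nJ$ is among the $a_i$.

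The paths live on a sequence of strips $k=0,1,\dots$, separated by lines of octagons. A vertex of a strip has a column $a$ and a row $r\le a$. We use the coordinates
\[
x=a/n,\qquad \rho=r/n,\qquad P=e^{-\gamma x},\qquad R=e^{-\gamma\rho}.
\]
A strip is thus the triangle $0<P\le R\le1$, and its top $P=R$ is glued to the bottom $R=1$ of the next strip. The height $\hh_n$ of a face is the number of paths to its southwest.

Let $\Hp$ and $\Hm$ be the upper and lower half-planes, let $Y_*=e^\gamma/\beta$, and set
\[
I_\mu(Y)=\exp\Big(\gamma\int\frac{Y\,\mu(dx)}{Y-e^{-\gamma x}}\Big),\qquad
H_\mu(Y)=\frac{1+\beta Y^2-(1-Y)(1-Y/Y_*)I_\mu(Y)}{Y}.
\]
Given $\zeta$, put $H=H_\mu(\zeta)$, $Y_0=\zeta$ and
\begin{equation}\label{rec}
Y_{k+1}=\frac{1+\alpha_kY_k}{\alpha_k+H-\beta Y_k},\qquad
u_k=\frac{1-HY_k+\beta Y_k^2}{(1-Y_k)(1+\alpha_kY_k)}.
\end{equation}
The \emph{geodesic} with parameter $\zeta$ is the sequence of complex lines
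\[
\ell_k(\zeta):\quad P-Y_k=u_k\,(P-RY_k).
\]
The line $\ell_k$ joins $(Y_k,1)$ to $(Y_{k+1},Y_{k+1})$. For $\zeta\in\Hm$ let $\kappa(\zeta)$ be the least $k$ with $Y_{k+1}\notin\Hm$.

\begin{thm}\label{main}
\begin{enumerate}
\item If $k=\kappa(\zeta)<\infty$, then $\ell_k(\zeta)$ has exactly one real point, and it satisfies $0<P\le R<1$. Distinct $\zeta$ give distinct points $(k,P,R)$. The set $\LL$ of these points, the \emph{liquid region}, meets every strip unless $\mu$ is Lebesgue measure on $[0,1]$.
\item In each strip, $\hh_n/n$ converges uniformly in probability to a Lipschitz function $h$ with
\begin{equation}\label{slope}
\partial_xh=\tfrac1\pi\arg u,\qquad \partial_\rho h=-\tfrac1\pi\arg(1-Ru)\qquad\text{a.e.}
\end{equation}
Here $u$ is a continuous map from the open strip to $\Hp\cup\R\cup\{\infty\}$. It equals $u_k(\zeta)\in\Hp$ on $\LL$ and is real or infinite elsewhere, where the arguments are taken as limits from $\Hp$.
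\item Suppose that $\lambda$ has no outliers. Take a compact subset of an open strip that avoids $\overline\LL$ and the null set $\{u=0\text{ or }\infty\}$. With probability tending to $1$ it is completely frozen: it is empty where $0<u<1/R$, filled with vertical paths where $u<0$, and filled with horizontal paths where $u>1/R$.
\item Every point of $\partial\LL$ in the open strip $k$ is a limit of liquid points whose parameters tend to some $\zeta\in\R\cup\{\infty\}$. If $I_\mu$ is real and meromorphic near $\zeta$, the point lies on the envelope of the real lines $\ell_k$, which is parameterized by
\begin{equation}\label{arctic}
P=\frac{Y_k^2u_k'}{Y_ku_k'+u_k(1-u_k)Y_k'},\qquad
R=\frac{Y_ku_k'+(1-u_k)Y_k'}{Y_ku_k'+u_k(1-u_k)Y_k'},\qquad {}'=\frac d{d\zeta}.
\end{equation}
\end{enumerate}
\end{thm}

We call $\mu$ \emph{multirectangular} if its density is the indicator of finitely many intervals. Then $I_\mu$ is rational, and in each strip the arctic curve lies on the rational curve \eqref{arctic}.

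\begin{thm}\label{local}
Around vertices converging to a point of $\LL$, the paths converge locally in law. Inside a strip the limit is the translation invariant ergodic Gibbs measure with slope \eqref{slope}, whose kernel is \eqref{beta}. On a line of octagons it is the determinantal measure with kernel \eqref{octa}.
\end{thm}

We will see that $Y_k$ maps $\{\kappa\ge k\}$ conformally onto $\Hm$. Let $\zeta_k$ be the inverse map, extended to $\R$ by boundary values. Let $\mathbb G(z,w)=-\frac1{2\pi}\log\big|\frac{z-w}{z-\bar w}\big|$, and let $\hh_n(x,k)$ be the height at position $x$ along the bottom of strip $k$.

\begin{thm}\label{gff}
For $k\ge0$ and continuous $\psi$, the variables $\int_0^M\psi(x)\big(\hh_n(x,k)-\E\hh_n(x,k)\big)dx$ converge in finite-dimensional distributions to centered Gaussians. The covariance of the limits for $(\psi,k)$ and $(\tilde\psi,l)$ is
\[
\frac1\pi\int_0^M\!\!\int_0^M\psi(x)\tilde\psi(x')\,\mathbb G\big(\zeta_k(e^{-\gamma x}),\zeta_l(e^{-\gamma x'})\big)\,dx\,dx'.
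\]
\end{thm}

Limit shapes and local statistics of dimers are well understood on periodic lattices \cite{KOS,KO,Ag}, but that theory does not cover the lecture hall lattice. The approach of \cite{LKP} uses the fact that for $q=1$, crossing any number of strips shifts the variables of a Schur polynomial. For $q<1$ we work one strip at a time instead. The shape at the bottom of a strip is random, so the analysis of a strip has to hold for arbitrary boundary data.

Several ingredients have precedents. Our one-path transition matrix is a form of the Bailey lemma \cite{An}. Fulman \cite{Fu} read the Bailey chain as a Markov chain, and a related link with lecture hall objects appears in \cite{CLS}. Our contour integral is of the type found for lozenge tilings and non-colliding walks in \cite{Pe,GP,PT}. The conformal maps $\zeta_k$ are built as in Biane's work on free convolution \cite{Bi}. The measures \eqref{octa} belong to the family constructed by Borodin and Shlosman \cite{BS}. The difference operator method of Section \ref{fluct} follows \cite{BC,BG}. For $q$-weighted lozenge tilings, the envelope of geodesics was predicted in \cite{DG}.

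Section \ref{combi} constructs the Markov chain and inverts the Kasteleyn matrix. Section \ref{geo} studies the geodesics and gives two examples. Section \ref{dimer} completes the proof of Theorem \ref{main}. Theorems \ref{local} and \ref{gff} are proved in Sections \ref{octagons} and \ref{fluct}, and Section \ref{conclu} lists open problems.

\section{Combinatorics and counting}\label{combi}

We write $(z)_m=\prod_{i=0}^{m-1}(1-zq^i)$ and $\qb ab=(q)_a/((q)_b(q)_{a-b})$, which is $0$ unless $0\le b\le a$.

\subsection{Paths}
The lecture hall graph has vertices $(a,k,r)$ with $k\ge0$ and $0\le r\le a$, drawn at $(a,k+\frac r{a+1})$. Its horizontal edges are $(a,k,r)\to(a+1,k,r)$. Its vertical edges are $(a,k,r)\to(a,k,r-1)$ and $(a,k+1,0)\to(a,k,a)$. Splitting each vertex into an edge gives the dimer lattice, whose octagons lie between consecutive strips.

Tableaux of shape $\lambda$ are in bijection with families of $n$ disjoint paths, the $i$th of which descends from infinity in column $n-i$ and ends at $(a_i,0,0)$; see \cite{CK2,CKN}. An entry $T(i,j)=kc+r$ with $0\le r<c$ records the step $(c-1,k,r)\to(c,k,r)$ of path $i$. The weight \eqref{weight} is obtained by giving vertical edges weight $1$ and this step the weight
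\begin{equation}\label{edge}
q^r g_0(c)\cdots g_{k-1}(c),\qquad g_l(c)=\frac{q^c(\alpha_l+\beta q^c)}{1+\alpha_{l+1}q^c}.
\end{equation}

Let $a^{(k)}=(a_1^{(k)}>\dots>a^{(k)}_n)$ be the columns in which the paths leave strip $k$, so that $a^{(0)}=(a_1,\dots,a_n)$. We call these columns \emph{particles} and the others \emph{holes}. In strip $0$, the paths from column $b$ and row $s$ to column $a$ and row $r$ have total weight
\begin{equation}\label{onepath}
q^{r(a-b)}\qb{a-b+s-r}{s-r}.
\end{equation}
In particular, crossing the strip from column $b$ to column $a$ has total weight $\qb ab$.

\subsection{The Markov chain}
Define
\[
w_\alpha(a)=\frac{(-\alpha q)_a}{(\beta q^{n+1})_a},\qquad
\theta_\alpha(a)=\prod_{c=1}^a\frac{q^c(\alpha+\beta q^c)}{1+\alpha q^c},\qquad
\tilde w_\alpha=w_\alpha\theta_\alpha,\qquad
Q_\alpha(a,b)=\qb ab\frac{\tilde w_\alpha(b)}{w_\alpha(a)}.
\]
Note that $g_l(1)\cdots g_l(b)=\tilde w_{\alpha_l}(b)/w_{\alpha_{l+1}}(b)$. For $j\ge0$ let
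\[
p_j(a)=(q^{a-j+1})_j\,\frac{(\beta q^{a+j+2})_\infty}{(\beta q^{a+n+1})_\infty}.
\]
This function vanishes for $a<j$ and is positive for $a\ge j$. For $j<n$ it is a polynomial of degree $n-1$ in $q^a$. Hence $p_0,\dots,p_{n-1}$ form a basis of the polynomials of degree less than $n$.

\begin{lem}\label{eigen}
For all $j\ge0$ we have $Q_\alpha p_j=\theta_\alpha(j)p_j$.
\end{lem}

\begin{proof}
Let $d=a-j\ge0$. Divide $\sum_b\qb ab\tilde w_\alpha(b)p_j(b)$ by its term $b=j$, and put $b=j+i$. We get
\[
\sum_{i=0}^d\qb di q^{\binom i2}(\alpha q^{j+1})^i\frac{(-\beta q^{j+1}/\alpha)_i}{(\beta q^{2j+2})_i}=\frac{(-\alpha q^{j+1})_d}{(\beta q^{2j+2})_d}
\]
by the $q$-Chu--Vandermonde identity \cite[(II.7)]{GR}. Multiplied by $\qb aj$, the right side equals $w_\alpha(a)p_j(a)/(w_\alpha(j)p_j(j))$.
\end{proof}

Let $\Delta(a)=\prod_{i<j}(q^{a_j}-q^{a_i})$ and $\delta=(n-1,\dots,1,0)$.

\begin{thm}\label{markov}
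The matrices
\[
\mathbf Q_\alpha(a,b)=\frac{\Delta(b)}{\Delta(a)}\,\frac{\det[Q_\alpha(a_i,b_j)]_{i,j=1}^n}{\theta_\alpha(0)\cdots\theta_\alpha(n-1)}
\]
are stochastic and commute with each other. The sum of the weights \eqref{weight} is
\[
\frac{\Delta(a^{(0)})}{\Delta(\delta)}\prod_{i=1}^n\frac{w_{\alpha_0}(a_i)}{w_{\alpha_0}(n-i)},
\]
and $a^{(0)},a^{(1)},\dots$ is a Markov chain with transition matrices $\mathbf Q_{\alpha_0},\mathbf Q_{\alpha_1},\dots$.
\end{thm}

\begin{proof}
By the Lindstr\"om--Gessel--Viennot lemma, $\det\big[\qb{a_i}{b_j}\big]$ is the generating function of disjoint paths across a strip. So $\mathbf Q_\alpha\ge0$. Since $\det[p_{n-j}(a_i)]$ is a constant multiple of $\Delta(a)$, Lemma \ref{eigen} and the Cauchy--Binet formula show that the rows sum to $1$. The triangular matrices $Q_\alpha$ have a common triangular eigenbasis. They therefore commute, and so do the $\mathbf Q_\alpha$.

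The state $\delta$ is absorbing. Only finitely many states can be reached, and from each of them $\mathbf Q_{\alpha_k}(\cdot,\delta)$ is bounded below uniformly in $k$. So the chain is absorbed almost surely. Along an absorbed trajectory the factors $\Delta$ telescope, and the factors $\tilde w_{\alpha_l}/w_{\alpha_{l+1}}$ produce the weights $g_l$. The probability of the trajectory is thus the total weight of the corresponding tableaux divided by the stated product.
\end{proof}

As for the Schur process \cite{OR}, the law of $a^{(k)}$ is symmetric in the parameters $\alpha_0,\dots,\alpha_{k-1}$. The law of the first $k$ strips does not depend on $\alpha_k,\alpha_{k+1},\dots$. Given these strips, the rest is a lecture hall Schur process with boundary $a^{(k)}$ and parameters $\alpha_k,\alpha_{k+1},\dots$. It therefore suffices to study the lowest strips with arbitrary deterministic boundary data. We write $\alpha=\alpha_0$, and $(a,r)$ for $(a,0,r)$.

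\subsection{The inverse Kasteleyn matrix}
Let $N(v',v)$ be the total weight of the paths from $v'$ to $v$, with $N(v,v)=1$. Put
\[
D(Y)=\prod_i(Y-q^{a_i}),\qquad \Lambda(Y)=\frac{(\beta q^{n+1}Y)_\infty}{(-\alpha qY)_\infty}D(Y).
\]
For $v=(a,r)$ and $v'=(b,s)$ put
\[
A_v(Y)=-\frac{q^{-a}(q)_r\,\Lambda(Y)}{(Yq^{-a})_{r+1}},\qquad
B_{v'}(Y)=\frac{(Yq^{1-b})_s}{(q)_s\,\Lambda(Y)}.
\]
A pair of cycles $\Gamma,\Gamma'$ that avoid the poles and meet transversally is \emph{admissible} if:
\begin{itemize}
\item $\Gamma$ winds once around each $q^c$ with $a-r\le c\le a$ such that $c$ is a hole or $c\ge b$, and does not wind around the negative poles of $A_v$;
\item $\Gamma'$ winds once around each $q^{a_i}$ with $a_i\ge b$, and does not wind around the other poles of $B_{v'}$.
\end{itemize}

\begin{prop}\label{kernel}
There is a kernel $K$ on the vertices of strips $0$ and $1$ with the following properties.
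\begin{enumerate}
\item Distinct edges $e_l=(v_l\to v_l')$ are all used with probability $\det[K(v_l,v_m')]\prod_l\mathrm{wt}(e_l)$. Distinct vertices $v_l$ are all vacant with probability $\det[-K(v_l,v_m)]$.
\item For $v$ not on the top of strip $1$ and $v'$ not an endpoint of a path,
\[
K(v,v')-\sum_{e=(\tilde v\to v)}\mathrm{wt}(e)K(\tilde v,v')=-\delta_{v,v'}=K(v,v')-\sum_{e=(v'\to\tilde v)}\mathrm{wt}(e)K(v,\tilde v).
\]
\item For $v,v'$ in strip $0$ and admissible $\Gamma,\Gamma'$,
\begin{equation}\label{K}
K(v,v')+N(v',v)=\frac1{(2\pi\ii)^2}\oint_\Gamma\oint_{\Gamma'}\frac{A_v(Y)B_{v'}(Y')}{Y-Y'}\,dY'dY+\frac1{2\pi\ii}\int_\Gamma\mathrm{ind}_{\Gamma'}(Y)A_v(Y)B_{v'}(Y)\,dY.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Keep strips $0$ and $1$ and finitely many columns. Add sources $s_0,\dots,s_{n-1}$, and join $s_j$ to each vertex $(b,1,b)$ by an edge of weight $p_j(b)\tilde w_{\alpha_1}(b)g_0(1)\cdots g_0(b)$. Let $t_i=(a_i,0)$. By Theorem \ref{markov}, the Lindstr\"om--Gessel--Viennot expansion of $\det[N(s_j,t_i)]$ gives the law of the two strips, up to normalization. Let $\Psi_i$ be the linear combination of the functions $N(s_j,\cdot)$ with $\Psi_i(t_m)=\delta_{im}$, and set
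\[
K(v,v')=\sum_i\Psi_i(v)N(v',t_i)-N(v',v).
\]
Then (2) is immediate. Up to sign, the determinant above is that of the Kasteleyn matrix, namely the weighted adjacency matrix minus the identity, bordered by the sources and sinks. The kernel $K$ is the main block of the inverse of this matrix. So (1) is the usual formula for local statistics \cite{Ke}.

By Lemma \ref{eigen}, $N(s_j,(c,0))$ is proportional to $w_\alpha(c)p_j(c)$. Lagrange interpolation gives
\[
\Psi_i(c,0)=\frac{\Lambda(Y)}{(Y-q^{a_i})\Lambda'(q^{a_i})}\bigg|_{Y=q^c}.
\]
For $r<a$ we have $\Psi_i(a,r+1)=\Psi_i(a,r)-q^r\Psi_i(a-1,r)$. Hence
\[
\Psi_i(a,r)=\sum_{m=0}^r(-1)^mq^{\binom m2}\qb rm\Psi_i(a-m,0)=\frac1{2\pi\ii}\oint_\Gamma\frac{A_v(Y)\,dY}{(Y-q^{a_i})\Lambda'(q^{a_i})}
\]
whenever $a_i\ge b$. By \eqref{onepath}, $N(v',t_i)=(q^{a_i+1-b})_s/(q)_s$ if $a_i\ge b$, and it is $0$ otherwise. So the sum over $i$ is the sum of the residues of the inner integral in \eqref{K} at the points $q^{a_i}$. The last term of \eqref{K} cancels the residue at $Y'=Y$.
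\end{proof}

\subsection{Height functions}
The following facts are standard for planar dimers; compare \cite{CEP}.

\begin{lem}\label{height}
\begin{enumerate}
\item If the heights of two boundary conditions differ by at most $m$ along the bottom, then the expected heights differ by at most $m$ everywhere.
\item The height at a face of strip $0$ has variance $O(n)$.
\item Increasing functions of $T$ are positively correlated. In particular, so are heights.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) allowing the heights to be prescribed on further faces as well. Take independent samples $\hh,\hh'$ with $\hh\le\hh'+m$ on the prescribed faces. The function $d=\hh-\hh'-m$ changes by at most $1$ between adjacent faces of the dimer lattice. So it has constant sign on the component $C$ of $\{d\ne0\}$ that contains a given face. When $C$ is finite and avoids the prescribed faces, replace $(\hh,\hh')$ by $(\hh'+m,\hh-m)$ on $C$. This is a weight preserving involution that reverses $d$ on $C$. In all other cases $d\le0$ at the given face. Hence $\E d\le0$.

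For (2), reveal the $O(n)$ heights below the face one at a time. By what we just proved, the resulting martingale has increments at most $1$.

For (3), tableaux form a distributive lattice under the entrywise order, and \eqref{weight} is a product over cells. So the FKG inequality applies.
\end{proof}

\section{Geodesics}\label{geo}

\subsection{A single path}
We first explain the word geodesic. A single path descending from infinity in column $j$ has transition probabilities $Q_\alpha(a,b)p_j(b)/(\theta_\alpha(j)p_j(a))$. Let $q^a\to Y$, $q^b\to Y'$ and $q^j\to J$. The ratio of the probabilities of $b+1$ and $b$ tends to
\[
\frac{(Y'-Y)(\alpha+\beta Y')}{(1-Y'/J)(1-\beta JY')}.
\]
This is increasing in $Y'\in(Y,J)$. It equals $1$ exactly when $Y'$ is obtained from $Y$ by \eqref{rec} with $H=1/J+\beta J$. Given $a$ and $b$, the analogous ratio for the column in which the path leaves a given row tends, by \eqref{onepath}, to
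\[
\frac{Y'(R-P)(P-Y)}{(Y'-P)(P-RY)}.
\]
This is increasing in $P$, and it equals $1$ on the line through $(Y,1)$ and $(Y',Y')$. So a single path concentrates on a broken line of the form \eqref{rec}.

\subsection{Crossing a strip}
Put
\[
U(Y)=I_\mu(Y)\frac{1-Y/Y_*}{1+\alpha Y},\qquad \Phi(Y)=\frac Y{1-U(Y)+YU(Y)}.
\]
At $Y=\zeta$ these are $u_0$ and $Y_1$. Let $\varphi(e^{-\gamma x})$ be the density of $\mu$ at $x$. Extend $\varphi$ by $1$ on $(-\infty,-1/\alpha]\cup[Y_*,\infty)$ and by $0$ elsewhere. Then
\begin{equation}\label{logU}
\log U(Y)=\int\Big(\frac1{Y-t}+\frac1t\Big)\varphi(t)\,dt.
\end{equation}
Since $0\le\varphi\le1$, the function $U$ maps $\Hm$ to $\Hp$. Also $U(0)=1$ and $U(\infty)=-\beta/\alpha$.

\begin{lem}\label{sub}
\begin{enumerate}
\item Each $Y\in\Hm$ has exactly one preimage $\omega(Y)\in\Hm$ under $\Phi$. The map $\omega$ is analytic and depends continuously on $\mu$. The map $\Phi$ is Lipschitz for the spherical metric on the union of $\omega(\Hm)$ and its conjugate.
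\item The function
\begin{equation}\label{hatU}
\hat U(Y)=\frac{\omega\,U(\omega)}{1-U(\omega)}=\frac{Y-\omega(Y)}{1-Y}
\end{equation}
maps $\Hm$ to $\Hp$. The measure $\mu'$ on $[0,\infty)$ with density $\frac1\pi\arg\hat U(e^{-\gamma x}-\ii0)$ is a compactly supported probability measure, and
\begin{equation}\label{next}
\hat U(Y)=I_{\mu'}(Y)\frac{1-Y/Y_*}{\alpha+\beta Y},\qquad H_{\mu'}=H_\mu\circ\omega,\qquad \omega(0)=-1/\alpha.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z=1/Y-1$ and $Z'=1/\Phi(Y)-1$, so that $Z'=Z(1-U)$. As a function of $Z$, $U$ maps $\Hp$ to itself and equals $1$ at infinity. On the negative half-line it is real and increasing, with one pole at $-1-\alpha$ and one zero at $Z_*=1/Y_*-1>-1$. Therefore
\[
1-U=\int\frac{\nu(dt)}{Z-t},\qquad \frac1U-1=\int\frac{\tilde\nu(dt)}{Z-t},
\]
with positive compactly supported measures $\nu$ on $\{-1-\alpha\}\cup[0,\infty)$ and $\tilde\nu$ on $\{Z_*\}\cup[0,\infty)$.

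We get $Z'=\nu(\R)+\int t\,\nu(dt)/(Z-t)$. The atom at $-1-\alpha$ contributes $W=-c/(Z+1+\alpha)$ with $c>0$, and $Z\mapsto W$ is an automorphism of $\Hp$. The rest has non-positive imaginary part and is analytic at $W=\infty$. Thus
\begin{equation}\label{biane}
Z'=W+F(W),\qquad F(W)=c_0+\int\frac{\varrho(dt)}{W-t},
\end{equation}
with $c_0$ real and $\varrho$ a finite positive measure.

For $Z'\in\Hp$, the second iterate of $W\mapsto Z'-F(W)$ maps $\Hp$ into a compact subset of $\Hp$. So this map has a unique fixed point, which is attracting and hence depends analytically on $Z'$ and continuously on $\mu$. At such a point $\int\varrho(dt)/|W-t|^2<1$. By Cauchy--Schwarz, $|F(W_1)-F(W_2)|\le|W_1-W_2|$ for any two such points or their conjugates. This proves (1).

The two expressions in \eqref{hatU} agree by the definition of $\Phi$. Moreover
\[
\frac{1-U}{YU}=(1+Z)\Big(\frac1U-1\Big)=\tilde\nu(\R)+\int\frac{(1+t)\,\tilde\nu(dt)}{Z-t}
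\]
lies in $\Hm$, so $\hat U\in\Hp$.

Near $W=\infty$ we can invert \eqref{biane}. Hence $\omega$ is analytic at $0$, with $\omega(0)=-1/\alpha$ and $\hat U(0)=1/\alpha$. Let $Z_1\le0$ be the first point after $-1-\alpha$ at which $Z=0$ or $U=1$. On $(-1-\alpha,Z_1)$ the function $Z(1-U)$ has positive derivative and increases from $-\infty$ to $0$. So $\omega$ extends analytically across $Z'<0$, with values in this interval. There $YU/(1-U)$ is negative exactly for $Z\in(-1,Z_*)$. The image of that interval corresponds to $(-\infty,-\alpha/\beta)\cup\{\infty\}\cup(Y_*,\infty)$ in the variable $Y$.

The exponential representation of $\hat U$, analogous to \eqref{logU}, is now the first identity of \eqref{next}. Since $\omega(\infty)$ is finite, $\hat U(\infty)=-1$, which says that $\mu'$ has mass $1$. Finally,
\[
H_{\mu'}(Y)=\frac{1+\beta Y^2-(Y-\omega)(\alpha+\beta Y)}Y=\frac{1+\alpha\omega}Y-\alpha+\beta\omega=H_\mu(\omega),
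\]
where the last step is \eqref{rec} for $\Phi(\omega)=Y$.
\end{proof}

\begin{lem}\label{real}
Let $Y\in\Hm$. The line $P-Y=U(Y)(P-RY)$ has a real point with $0<P\le R<1$ if and only if $\Phi(Y)\notin\Hm$. It then has no other real point, and $P=R$ if and only if $\Phi(Y)$ is real.
\end{lem}

\begin{proof}
Write $1-R=\tau(1-P)$ with $0<\tau\le1$. The equation becomes
\[
\frac P{1-P}=X_\tau:=\frac Y{1-Y}\Big(1+\tau\frac U{1-U}\Big).
\]
The argument of $X_\tau$ starts in $(-\pi,0)$ at $\tau=0$ and increases strictly, by less than $\pi$. Also $X_1=\Phi/(1-\Phi)$. So some $X_\tau$ is positive exactly when $\Phi(Y)\notin\Hm$. A line with two real points is real, and the only real line through $(Y,1)$ is $R=1$.
\end{proof}

\subsection{The liquid region}
Starting from $\mu_0=\mu$, define $U_k$, $\Phi_k$, $\omega_k$ and $\mu_{k+1}=\mu_k'$ by applying Lemma \ref{sub} to $\mu_k$ and $\alpha_k$. By \eqref{next}, as long as $Y_0,\dots,Y_k\in\Hm$ we have $H_{\mu_k}(Y_k)=H$, $u_k=U_k(Y_k)$ and $Y_{k+1}=\Phi_k(Y_k)$. Hence $Y_k$ is a conformal bijection from $\{\kappa\ge k\}$ onto $\Hm$, with inverse $\zeta_k=\omega_0\circ\dots\circ\omega_{k-1}$.

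For $0<P\le R<1$ put
\[
V(Y)=\frac{P-Y}{P-RY}.
\]
Then $V^{-1}\circ U_k$ is a self-map of $\Hm$. It is not an automorphism, because the support of $\varphi$ is disconnected. Let $Y_c$ be its \emph{Denjoy--Wolff point}. This is the unique fixed point in $\Hm$ if there is one, and then it is attracting. Otherwise it is the unique boundary point that is fixed non-tangentially with angular derivative at most $1$. By a theorem of Heins \cite{He}, the Denjoy--Wolff point depends continuously on the self-map, and hence on $(P,R,\mu_k)$. We define
\[
u=V(Y_c).
\]
Since $U_k(\infty)<0$, we have $Y_c\ne\infty$ and $u\ne1/R$. If $u=0$ or $\infty$, then $U_k$ has boundary value $0$ at $P$ or $\infty$ at $P/R$. This happens only on a null set.

\begin{proof}[Proof of Theorem \ref{main}(1) and (4)]
By Lemma \ref{real} and the uniqueness of $Y_c$, the parameters with $\kappa(\zeta)=k$ are in bijection with the points of strip $k$ at which $Y_c\in\Hm$. At these points $Y_c=Y_k(\zeta)$ and $u=u_k(\zeta)$.

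If there is no such point, then $\Phi_k$ preserves $\Hm$, which forces $\varrho=0$ in \eqref{biane}. The only singularity of $I_{\mu_k}$ is then a pole at $1$, so $\mu_k$ is Lebesgue measure on $[0,1]$. This condition is equivalent to $H_{\mu_k}$ being constant. By \eqref{next} it also holds for $\mu$. This proves (1).

For (4), take liquid points converging to a point of $\partial\LL$ in the open strip $k$, with parameters converging to $\zeta$. Suppose that $\zeta\in\Hm$. The limit point is not liquid, so there is a first $j\le k$ with $Y_j(\zeta)\notin\Hm$, and $Y_j(\zeta)$ is real. Then $Y_j\in(0,1)$ by Lemma \ref{real}, and $u_j\in\Hp$ by Lemma \ref{sub}(2). If $j<k$, we get $Y_{j+1}(\zeta)\in\Hp$. If $j=k$, the only real point of $\ell_k(\zeta)$ has $R=1$. Both are impossible, so $\zeta$ is real or infinite.

When $I_\mu$ is real and meromorphic near $\zeta$, the equation of $\ell_k$ has two conjugate roots that merge at $\zeta$. So the equation and its $\zeta$-derivative both vanish at the limit point. Solving this linear system gives \eqref{arctic}.
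\end{proof}

\subsection{Examples}
Take the weight $q^{|T|}$ and write $H=J+1/J$. The recursion \eqref{rec} is solved by
\[
\frac{Y_k-J}{1-JY_k}=J^k\,\frac{\zeta-J}{1-J\zeta}.
\]
For the square $\lambda=(n,\dots,n)$ we find
\[
H=e^\gamma+e^{-\gamma}+(e^\gamma-1)^2\,\frac{1-e^{-\gamma}\zeta}{1-e^\gamma\zeta}.
\]
For the staircase $\lambda=(n,n-1,\dots,1)$ we find
\[
H=\frac1\zeta\Big(1+\zeta^2-(1-\zeta)(1-e^{-\gamma}\zeta)\sqrt{\frac{1-e^{2\gamma}\zeta}{1-\zeta}}\Big).
\]
Neither shape has outliers, and \eqref{arctic} is explicit in every strip.

\section{Dimers and the arctic curve}\label{dimer}

Until the last subsection we work in strip $0$. Let $v$ be a sequence of vertices converging to a point $(P,R)$ with $0<P\le R<1$, or to the apex $P=R=1$, where we put $V=1$.

\subsection{The action}
Define
\[
\sigma(t)=\frac{\varphi(t)-\mathbf 1_{[P,P/R]}(t)}{\gamma t},\qquad S(Y)=\int\log(1-Y/t)\,\sigma(t)\,dt,
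\]
so that
\begin{equation}\label{Sprime}
\gamma YS'(Y)=\log\big(U(Y)/V(Y)\big).
\end{equation}
The signed counting measure of the zeros and poles of $A_v$, divided by $n$, converges to $\sigma(t)dt$. These points lie on geometric progressions of ratio $q$. Hence
\begin{equation}\label{approx}
\tfrac1n\log|A_v(Y)/A_v(Y')|\to\Re S(Y)-\Re S(Y'),
\end{equation}
uniformly on bounded sets at distance at least $c/n$ from the progressions. Our contours cross $\R$ vertically, and we move them by $O(1/n)$ to keep this distance.

The function $\Re S$ is continuous and symmetric under conjugation, with Laplacian $2\pi\sigma$. Let $\Sigma_\pm$ be the supports of the positive and negative parts of $\sigma$. With $c_1=-1/\alpha$, $c_2=P$ and $c_3=P/R$, we have
\begin{equation}\label{blocks}
\Sigma_-\subset(-\infty,c_1]\cup[c_2,c_3],\qquad \Sigma_+\subset[c_1,c_2]\cup[c_3,\infty).
\end{equation}
On the top of the strip, where $P=R$, we take $c_3=Y_*$ instead in the frozen cases below; \eqref{blocks} still holds.

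\begin{lem}\label{paths}
If $\Re S(Y)<s$, then $Y$ is joined to $\Sigma_+$ by a path in $\{\Re S<s\}$. If $\Re S(Y)>s$, then $Y$ is joined to $\Sigma_-$ by a path in $\{\Re S>s\}$.
\end{lem}

\begin{proof}
Let $\Omega$ be the component of $\{\Re S<s\}$ containing $Y$. If $\Omega$ is bounded and misses $\Sigma_+$, then $\Re S$ is superharmonic in $\Omega$ and equals $s$ on its boundary, which is absurd. By \eqref{Sprime} and $U(\infty)<0<V(\infty)$, on large circles $\Re S$ is an increasing function of $|\arg Y|$. So an unbounded $\Omega$ contains large positive numbers, and these belong to $\Sigma_+$. The second statement is proved in the same way.
\end{proof}

By symmetry and openness, we may take these paths to be simple, polygonal, and contained in $\Hm$ except for their ends. We may also assume that they end in the interior of an interval of \eqref{blocks}. We denote ends in the four intervals, from left to right, by $t_1,t_2,t_3,t_4$. For a path from $t$ to $t'>t$, we write $\langle t,t'\rangle$ for the positively oriented loop formed by the path and its mirror image.

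\subsection{Liquid points}

\begin{prop}\label{liquid}
Let $v=(a,r)$ and $v'=(b,s)$ converge to a point of $\LL$, possibly on the top of the strip, with $a-b$ and $r-s$ fixed. Then
\begin{equation}\label{beta}
K(v,v')\to\frac1{2\pi\ii}\int_{\bar u}^uz^{b-a-1}(1-Rz)^{r-s-1}dz-\mathbf 1_{a\ge b,\,s\ge r}R^{a-b}\binom{a-b+s-r}{s-r},
\end{equation}
where the path of integration crosses $(0,1/R)$.
\end{prop}

\begin{proof}
The point $Y_c\in\Hm$ is an attracting fixed point, so it is a simple zero of $S'$. Leave $Y_c$ along the two directions of steepest descent and the two of steepest ascent, and continue to $\R$ by Lemma \ref{paths}. A descending path meets an ascending path only at $Y_c$. Two paths of the same kind cannot meet again, since they would trap a path of the other kind. So the four ends alternate along $\R\cup\{\infty\}$, and by \eqref{blocks} there is one in each interval. The loops $\Gamma=\langle t_2,t_4\rangle$ and $\Gamma'=\langle t_1,t_3\rangle$ are therefore admissible.

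By Hurwitz's theorem, $A_v$ has a critical point $Y_n\to Y_c$. Near it, we translate the contours so that they pass through $Y_n$, and likewise near $\bar Y_n$. The rational function $A_vB_{v'}$ has a bounded number of poles, all close to $P$ or $P/R$, and it is bounded on both contours. Write
\[
A_v(Y)B_{v'}(Y')=\frac{A_v(Y)}{A_v(Y')}\,(A_vB_{v'})(Y').
\]
When $Y$ and $Y'$ are near $Y_n$, this is $O(e^{-cn(|Y-Y_n|^2+|Y'-Y_n|^2)})$, and similarly near the conjugate point. Elsewhere it is exponentially small by \eqref{approx}. So the double integral in \eqref{K} is $O(n^{-1/2})$.

The single integral runs from $\bar Y_n$ to $Y_n$ through $t_2$, and
\[
A_vB_{v'}\to-P^{-1}(1-R)^{r-s}(1-Y/P)^{b-a-1}(1-YR/P)^{a-r-b+s}.
\]
The substitution $z=V(Y)$ gives the integral in \eqref{beta}. The last term of \eqref{beta} is the limit of \eqref{onepath}.
\end{proof}

This is the incomplete beta kernel of the ergodic Gibbs measures \cite{OR,KOS}. In the limit, a vertical edge is used with probability $\frac1\pi\arg u$ and a horizontal edge with probability $-\frac1\pi\arg(1-Ru)$. A vertex is visited with probability $\frac1\pi\arg\frac u{1-Ru}$.

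\subsection{Frozen points}
In this subsection the boundary data have no outliers.

\begin{lem}\label{frozen}
Let $y$ be a real point near which $\sigma=0$, and regard $\Re S$ as a function on $\R$. Each of the following holds with probability $1-O(e^{-cn})$.
\begin{enumerate}
\item[(E)] If $y\in(c_1,c_2)$ is a local minimum, then $v$ is vacant.
\item[(V)] If $y\in(c_2,c_3)$ is a local maximum, then $v$ is visited. In the open strip, the vertical edge out of $v$ is used.
\item[(H)] If $y>c_3$ is a local minimum and we are in the open strip, then the horizontal edge out of $v$ is used.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a small $\epsilon>0$. For large $n$, $A_v$ has no zero or pole in $[y-\epsilon,y+\epsilon]$ if $y$ is different from $1$. If $y=1$, it has no zero there in cases (E) and (H) and no pole there in case (V). This is the only use of the absence of outliers.

Suppose that $y$ is a local minimum. Leave $y$ into $\Hm$ along a direction of descent, and continue to $\Sigma_+$ by Lemma \ref{paths}. Join $y-\epsilon$ and $y+\epsilon$ to $\Sigma_-$ by paths on which $\Re S>\Re S(y)$. These two paths lie on opposite sides of the first one. So the first path ends in the interval of $[c_1,c_2]\cup[c_3,\infty)$ that does not contain $y$, and the other two end at points $t_1$ and $t_3$. For a local maximum we exchange the roles of ascent and descent. We obtain disjoint admissible cycles:
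\[
\begin{array}{lll}
\text{(E)}&\Gamma=\langle y,t_4\rangle,&\Gamma'=\langle t_1,y-\epsilon\rangle+\langle y+\epsilon,t_3\rangle;\\[2pt]
\text{(V)}&\Gamma=\langle t_2,y-\epsilon\rangle+\langle y+\epsilon,t_4\rangle,&\Gamma'=\langle t_1,y\rangle;\\[2pt]
\text{(H)}&\Gamma=\langle t_2,y\rangle,&\Gamma'=\langle t_1,y+\epsilon\rangle-\langle t_3,y-\epsilon\rangle.
\end{array}
\]
In each case $\max_\Gamma\Re S<\min_{\Gamma'}\Re S$, so the double integral is exponentially small. The index of $\Gamma'$ is $0$ on $\Gamma$ in case (E) and $1$ on $\Gamma$ in case (H). In case (V) it is $1$ on the first loop of $\Gamma$ and $0$ on the second.

For $v'=v$, the left side of \eqref{K} is the probability that $v$ is visited, and $A_vB_{v'}=1/(Y-q^a)$. For $v'=(a,r-1)$ we have $A_vB_{v'}=1/(Y-q^a)-1/(Y-q^{a-r})$. For $v'=(a+1,r)$ we have $q^rA_vB_{v'}=1/(Y-q^{a-r})$. The claims follow by taking residues.
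\end{proof}

\begin{lem}\label{inside}
Let $(P,R)$ be a point of the open strip outside $\overline\LL$, with $u\ne0,\infty$. Then case {\rm(E)}, {\rm(V)} or {\rm(H)} applies, according as $0<u<1/R$, $u<0$ or $u>1/R$.
\end{lem}

\begin{proof}
Keep $R$ fixed and put $\Pi(Y)=Y(1-RU)/(1-U)$, so that
\begin{equation}\label{Pi}
U/V-1=(1-U)(\Pi-P)/(P-Y).
\end{equation}
We first show that $U$ is analytic near the real point $Y_c$. This is clear if $Y_c=0$. Otherwise $P=\Pi(Y_c)$, so $Y_c$ is locally a continuous and injective function of $P$. Thus $U$ has finite real non-tangential limits at every point of an interval around $Y_c$. The measure in the Nevanlinna representation of $U$ then vanishes on this interval, and $U$ extends analytically. Since $U(Y_c)=V(Y_c)\ne0,\infty$, formula \eqref{Sprime} shows that $\sigma=0$ near $Y_c$.

The function $\Pi-P$ has no multiple zero at $Y_c$. Indeed, $\Pi$ would otherwise take real values arbitrarily close to $P$ at non-real points, and $(P,R)$ would lie in $\overline\LL$. The bound on the angular derivative reads $U'(Y_c)\ge V'(Y_c)$, because $V'<0$.

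If $Y_c>0$, it follows from \eqref{Pi} that $S'$ has a simple zero at $Y_c$. Moreover $\gamma Y_cS''(Y_c)=(U'-V')(Y_c)/u$ has the sign of $u$. The three ranges of $u$ correspond to $Y_c<P$, $P<Y_c<P/R$ and $Y_c>P/R$, so we may take $y=Y_c$.

If $Y_c\le0$, then $1\le u<1/R$ and $Y_c>-1/\alpha$. Either $S'$ has a simple zero at $Y_c$, or $Y_c=0$ and $S'(0)>0$. So $S'$ takes positive values arbitrarily near $Y_c$. On the other hand $S'(Y)\to-\infty$ as $Y\downarrow-1/\alpha$. Hence there is a local minimum in the gap of $\sigma$ that contains $(-1/\alpha,0]$, and (E) applies.
\end{proof}

\begin{lem}\label{top}
Suppose that the density of $\mu'$ is $0$ (respectively $1$) near a point $x$ of $[0,\infty)$, and let $b/n\to x$. With probability $1-O(e^{-cn})$, $b$ is a hole (respectively a particle) of $a^{(1)}$.
\end{lem}

\begin{proof}
We must decide whether $v=(b,b)$ is visited. Here $R=P=e^{-\gamma x}$. By \eqref{hatU} and \eqref{next}, $\omega$ is real and analytic near $P$, and $\omega'(P)>0$. Let $y=\omega(P)$. These formulas give $y>P$ if the density is $1$, and $y<P$ if the density is $0$ and $x>0$. In both cases $\Phi$ extends near $y$ as the increasing local inverse of $\omega$, and
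\[
\frac UV-1=\frac{Y(\Phi-P)}{\Phi\,(P-Y)}.
\]
So $U/V$ is analytic and positive near $y$. The argument of $U/V$ in $\Hm$ lies in $(-\pi,\pi)$, and therefore $\sigma=0$ near $y$. In particular $-1/\alpha<y<Y_*$. By \eqref{Sprime}, $S'$ has the sign of $(\Phi-P)/(P-Y)$ near $y$. Hence (E) applies if $y<P$, and (V) applies if $y>P$.

There remains the case where $x=0$ and the density is $0$. Then $\omega(1)=1$, and by \eqref{hatU} the function $U$ is analytic near $1$ with $0<U(1)<1$. So $\mu$ vanishes near $0$, no $q^{a_i}$ is near $1$, and $S$ is strictly decreasing there. Fix a small $\epsilon$. Take for $\Gamma$ a much smaller circle around $1$, and take $\Gamma'=\langle t_1,1-\epsilon\rangle$ from Lemma \ref{paths}. These cycles are admissible, and we conclude as in case (E).
\end{proof}

\subsection{Proof of Theorem \ref{main}(2) and (3)}
We begin with strip $0$, and show in addition that the empirical measure of $a^{(1)}$ converges to $\mu'$ in probability.

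Suppose first that $\mu$ is multirectangular and that there are no outliers. Then $U$ is rational. At a point of $\partial\LL$ in the open strip, $P$ is a critical value of the rational function $\Pi$, so $\partial\LL$ is a null set. By Proposition \ref{liquid} and Lemmas \ref{frozen} and \ref{inside}, the edge probabilities converge almost everywhere to the values \eqref{slope}. Hence $\E\hh_n/n$ converges uniformly to a function $h$ that satisfies \eqref{slope}.

The function $\omega$ is algebraic. So for all but finitely many $x$, either the point $x$ of the top is liquid or Lemma \ref{top} applies. In the liquid case $\hat U(P)=Pu/(1-Pu)$. In both cases the density of particles of $a^{(1)}$ converges to the density of $\mu'$.

For general boundary data, approximate $\mu$ by multirectangular measures, and realize these by data without outliers. By Lemma \ref{height}(1), the rescaled expected heights are uniformly close to those of the approximations. The slopes of the approximations converge almost everywhere, by the continuity of $Y_c$ in $\mu$. Their top measures converge to $\mu'$, by the continuity of $\omega$ in $\mu$. So both conclusions persist. Lemma \ref{height}(2) and the Lipschitz property of heights turn them into convergence in probability.

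Now suppose that $\lambda$ has no outliers. The bounds of Lemmas \ref{frozen} and \ref{top} hold along every convergent sequence of vertices. By compactness, the probabilities of failure are therefore $o(n^{-2})$ uniformly on compact sets. A union bound gives statement (3) in strip $0$. It also shows that for each interval $J$ in the definition of outliers for $\mu'$, the required property of $a^{(1)}$ holds with probability tending to $1$. It suffices to consider countably many $J$.

Every subsequence thus has a further subsequence along which $a^{(1)}$ almost surely satisfies the same hypotheses as $a^{(0)}$, with limit $\mu_1$. We condition on strip $0$ and apply Theorem \ref{markov}. The result follows for all strips by induction. \qed

\section{Dimers along the octagons}\label{octagons}

We now prove Theorem \ref{local}. By conditioning on $a^{(k)}$ as above, we may assume that the liquid point lies in strip $0$. In the open strip the theorem follows from Propositions \ref{kernel} and \ref{liquid}. So let $b_0/n\to x$, where the point $x$ of the top is liquid, and put
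\[
z_0=\frac u{1-Pu}\in\Hp,\qquad g=\frac{P(\alpha_0+\beta P)}{1+\alpha_1P}.
\]
Label the vertex $(b_0+i,0,b_0+i+d)$ by $[i,d]$ for $d\le0$, and the vertex $(b_0+i,1,d-1)$ by $[i,d]$ for $d\ge1$. The vertical edges are $[i,d]\to[i,d-1]$. By \eqref{edge}, the horizontal edges are $[i,d]\to[i+1,d-1]$ with limiting weight $P$ for $d\le0$, and $[i,d]\to[i+1,d]$ with limiting weight $g$ for $d\ge1$. Let $N_\infty$ be the path generating function of this limiting graph. Put
\[
e_d(z)=\begin{cases}(1+Pz)^{-d},&d\le0,\\(1-gz)^{d-1},&d\ge1,\end{cases}\qquad
e_d^*(z)=\begin{cases}(1+Pz)^{d},&d\le0,\\(1-gz)^{-d},&d\ge1.\end{cases}
\]
The kernel in Theorem \ref{local} is
\begin{equation}\label{octa}
K_\infty([i,d],[j,d'])=\frac1{2\pi\ii}\int_{\bar z_0}^{z_0}z^{j-i-1}e_d(z)e^*_{d'}(z)\,dz-N_\infty([j,d'],[i,d]),
\end{equation}
where the path crosses $(0,1/g)$. It satisfies the limits of the two relations in Proposition \ref{kernel}(2).

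\subsection{The case $g|z_0|\ne1$}
We show that $K\to K_\infty$. For $d,d'\le0$ this is \eqref{beta} after a change of variable. For fixed $v'$, the first linear relation expresses $K(v,v')$ as a finite combination of its values at vertices $v$ of layer $0$. So it suffices to treat $v$ in layer $0$, say $v=[0,0]$. In particular we have convergence whenever $d'\le0$.

We proceed by induction on $d'\ge1$. Let $\varepsilon_n(j)=(K-K_\infty)(v,[j,d'])$. The second linear relation and the induction hypothesis give
\[
\varepsilon_n(j)=(g+o(1))\,\varepsilon_n(j+1)+o(1).
\]
If convergence fails, there are $\eta>0$ and a subsequence along which
\begin{equation}\label{lower}
\liminf_n|\varepsilon_n(j)|\ge\eta\, g^{-j}\qquad\text{for all }j\in\mathbb Z.
\end{equation}

For $v'=[j,d']$, the product $-K(v,v')K(v',v)$ is the covariance of two indicators, so it is bounded by $1$. We already know that $K(v',v)$ converges to
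\[
K_\infty(v',v)=-\frac1{\pi j}\Big(\Im\big(z_0^{-j}(1-gz_0)^{d'-1}\big)+O(|z_0|^{-j}/|j|)\Big),\qquad |j|\to\infty.
\]
Since $z_0$ is not real, this has modulus at least $c|z_0|^{-j}/|j|$ for one of any two consecutive large $j$. For such $j$ we obtain $\limsup_n|K(v,v')|\le C|j||z_0|^j$.

If $g|z_0|<1$, let $j\to+\infty$. Then $N_\infty(v',v)=0$, and we can integrate in \eqref{octa} along the circle $|z|=|z_0|$. If $g|z_0|>1$, let $j\to-\infty$. Then $N_\infty(v',v)$ is the residue of the integrand at $0$, and we can integrate along the other arc of that circle. In both cases $K_\infty(v,v')=O(|z_0|^j)$. Now \eqref{lower} gives $\eta\le C|j|(g|z_0|)^j\to0$, a contradiction.

\subsection{The case $g|z_0|=1$}
Increase $\alpha_1$ slightly. This changes $g$, but it changes neither the law of strip $0$ nor $z_0$. Given strip $0$, the weight \eqref{weight} is multiplied by an increasing function of $T$. By Lemma \ref{height}(3), we can decrease and increase $\alpha_1$ and couple the three processes so that strip $0$ is common and $T^-\le T\le T^+$.

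The number of horizontal steps in a given column and in the lowest $m$ rows of strip $1$ is then ordered in the three processes. The previous case applies to $T^\pm$, and \eqref{octa} is continuous in $g$. So the expected difference of these numbers for $T^-$ and $T^+$ is asymptotically as small as we like. With probability close to $1$, the three configurations therefore agree in any fixed window. This completes the proof of Theorem \ref{local}. \qed

\section{Fluctuations}\label{fluct}

Let $\JJ=[e^{-\gamma M},1]$. For $f\in C^1(\JJ)$ and $Y\notin\JJ$ put
\[
X_k(f)=\sum_if\big(q^{a_i^{(k)}}\big)-\E\sum_if\big(q^{a_i^{(k)}}\big),\qquad \xi_k(Y)=X_k\Big(t\mapsto\frac1{Y-t}\Big).
\]
The variable in Theorem \ref{gff} is $X_k(f)$ with $f(e^{-\gamma x})=\int_x^M\psi$. Heights are positively correlated, so
\begin{equation}\label{fkg}
\operatorname{Var}X_k(f)\le C\,\|f'\|_\infty^2\operatorname{Var}X_k(t\mapsto1/t).
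\end{equation}

\subsection{One strip}
Let $\mathsf S$ be the shift $Y\mapsto Y/q$, acting on functions of $Y=q^a$. The identity $q^{-b}\qb ab=q^{-a}\big(\qb ab-(1-q^a)\qb{a-1}b\big)$ says that
\[
Q_\alpha\circ Y^{-1}=O\circ Q_\alpha,\qquad O=\frac1Y\Big(1-\frac{(1-Y)(1-\beta q^nY)}{1+\alpha Y}\,\mathsf S\Big).
\]
Let $f$ be a polynomial in $1/Y$. Then $Q_\alpha\circ f=O_f\circ Q_\alpha$, where $O_f=\sum_{p\ge0}o_p(Y)\mathsf S^p$ is a finite sum. The coefficients $o_p$ converge near $\JJ$, and $D(q^{-p}Y)/D(Y)\to I_\mu(Y)^p$. Hence, on a contour that closely surrounds $\JJ$,
\begin{equation}\label{symbol}
\sum_po_p(Y)\frac{D(q^{-p}Y)}{D(Y)}\to f(\Phi(Y)).
\end{equation}

Write $\hat O$ for the sum of $n$ copies of an operator $O$, one acting on each particle. Since $\Delta$ is an eigenfunction of $Q_\alpha^{\otimes n}$,
\[
\E\prod_{l=1}^s\sum_if_l\big(q^{a_i^{(1)}}\big)=\frac{(\hat O_{f_1}\cdots\hat O_{f_s}\Delta)(a^{(0)})}{\Delta(a^{(0)})}.
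\]
Let $O=o(Y)\mathsf S^p$ with $p\ne0$ real, and let $\phi$ be analytic and non-zero near $\JJ$. By the residue theorem, $\hat O$ multiplies $\Delta\prod_i\phi(q^{a_i})$ by
\[
\oint o(Y)\,\frac{\phi(q^{-p}Y)}{\phi(Y)}\,\frac{D(q^{-p}Y)}{D(Y)}\,\frac{dY}{2\pi\ii\,(q^{-p}-1)Y}.
\]
The integrand is again a product over the particles, so we can iterate with nested contours around $\JJ$. The cross terms form the Cauchy determinant $\det[1/(q^{-p_l}Y_l-Y_m)]$. Its expansion into cycles shows that the joint cumulant of order $s\ge2$ is
\[
(-1)^{s-1}\sum_{p_1,\dots,p_s}\oint\!\cdots\!\oint\ \sum_{\pi\text{ cyclic}}\ \prod_{l=1}^s\frac{o_{l,p_l}(Y_l)\,D(q^{-p_l}Y_l)}{D(Y_l)\,(q^{-p_l}Y_l-Y_{\pi(l)})}\,\frac{dY_l}{2\pi\ii}.
\]
Terms with $p_l=0$ are covered by continuity in $p_l$. For $s\ge3$ one has $\sum_\pi\prod_l(Y_l-Y_{\pi(l)})^{-1}=0$; see \cite{Ke2}. So the cumulants are bounded uniformly in the boundary data, and those of order at least $3$ tend to $0$. By \eqref{symbol} the covariance tends to
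\begin{equation}\label{cov}
\frac1{(2\pi\ii)^2}\oint\oint\frac{f_1(\Phi(Y_1))\,f_2(\Phi(Y_2))}{(Y_1-Y_2)^2}\,dY_1dY_2.
\end{equation}
The mean is
\begin{equation}\label{mean}
\sum_p\oint o_p(Y)\,\frac{D(q^{-p}Y)/D(Y)-1}{(q^{-p}-1)Y}\,\frac{dY}{2\pi\ii},
\end{equation}
where the fraction is read as $D'/D$ for $p=0$.

\subsection{Induction on the strips}
We show by induction that $X_0,\dots,X_k$ are asymptotically jointly Gaussian, with $\operatorname{Var}X_k(f)\le C_k\|f'\|^2_\infty$. Note that $X_0=0$. Apply the previous subsection to strip $k$, conditionally on the lower strips. For $f$ a polynomial in $1/Y$, the variable $X_{k+1}(f)$ minus its conditional mean converges to a Gaussian that is independent of the past, with covariance \eqref{cov} for $\Phi_k$.

Let $\epsilon_n$ be the supremum of $|\log D-\E\log D|$ near the contour, where $D$ now encodes $a^{(k)}$. It is $O(n)$ surely. It is bounded in $L^2$ by the induction hypothesis and Cauchy's formula. Expanding \eqref{mean} to first order in $\log D-\E\log D$ gives a constant plus
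\begin{equation}\label{linear}
\frac1{2\pi\ii}\oint f(\Phi_k(Y))\,\xi_k(Y)\,dY+o(1)\,\epsilon_n+O(\epsilon_n^2/n).
\end{equation}
The error tends to $0$ in $L^1$ and is bounded in $L^2$. So the variance of $X_{k+1}(1/t)$ is bounded, and \eqref{fkg} gives the variance bound. Polynomials in $1/Y$ are dense in $C^1(\JJ)$, so the induction is complete. From now on $X_k$ and $\xi_k$ denote the Gaussian limits.

For a locally univalent map $\omega$ put
\[
\mathcal B_\omega(Y,Y')=\frac{\omega'(Y)\omega'(Y')}{(\omega(Y)-\omega(Y'))^2}-\frac1{(Y-Y')^2}.
\]
On the Riemann sphere, the only singularity of $f\circ\Phi_k$ outside $\JJ$ is a pole at $-1/\alpha_k=\omega_k(0)$. Shrink the contours in \eqref{cov} and \eqref{linear} to this point, and substitute $\omega_k$. Since $X_{k+1}(f)=-\operatorname{Res}_0(f\xi_{k+1})$, we obtain
\begin{equation}\label{recxi}
\xi_{k+1}=(\xi_k\circ\omega_k)\,\omega_k'+\eta_k
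\end{equation}
as Taylor series at $0$. Here $\eta_k$ is independent of $\xi_0,\dots,\xi_k$ and has covariance $\mathcal B_{\omega_k}$. The second term of $\mathcal B_{\omega_k}$ may be included because $\operatorname{Res}_0(f_1f_2')=0$.

The measure $\mu_{k+1}$ is supported in $[0,M]$. So $\omega_k$ extends to a univalent map of the complement of $\JJ$ into itself: we saw this for $Z'<0$ in the proof of Lemma \ref{sub}, and on $[0,e^{-\gamma M})$ we have $\omega_k(Y)<Y$ by \eqref{hatU}. Thus \eqref{recxi} holds everywhere off $\JJ$. For $k\le l$ let $\chi=\omega_k\circ\dots\circ\omega_{l-1}$. Iterating \eqref{recxi}, the terms telescope, and
\begin{equation}\label{covxi}
\E\,\xi_k(Y)\xi_l(Y')=\mathcal B_{\zeta_k}(Y,\chi(Y'))\,\chi'(Y')=\partial_Y\partial_{Y'}\log\frac{\zeta_k(Y)-\zeta_l(Y')}{Y-\chi(Y')}.
\end{equation}

\subsection{The Green function}
Extend $f,\tilde f\in C^1(\JJ)$ to compactly supported $C^1$ functions on $\R$. The variable $\frac1\pi\int f(t)\Im\xi_k(t-\ii\epsilon)\,dt$ is $X_k$ applied to the Poisson smoothing of $f$. It therefore converges to $X_k(f)$ in $L^2$. Put $Y=t-\ii\epsilon$ and $Y'=t'-\ii\epsilon$. Integrating \eqref{covxi} by parts gives
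\[
\E X_k(f)X_l(\tilde f)=\lim_{\epsilon\to0}\frac1\pi\iint f'(t)\tilde f'(t')\Big[\mathbb G(\zeta_k(Y),\zeta_l(Y'))-\mathbb G(Y,\chi(Y'))\Big]dt\,dt'.
\]
By the Lipschitz bound of Lemma \ref{sub}(1), both terms are at most $C+C|\log\operatorname{dist}(Y,\chi(Y'))|$, where the distance is spherical. So they are uniformly integrable. The second term tends to $0$ almost everywhere. The first tends to its boundary value, which vanishes unless $t,t'\in\JJ$. Changing variables to $x$ and $x'$ proves Theorem \ref{gff}. \qed

\section{Conclusion and open problems}\label{conclu}

For $q=e^{-\gamma/n}$, the large scale behavior of unbounded lecture hall tableaux is governed by the commuting M\"obius maps \eqref{rec} and their conserved quantity $H$. The envelope of geodesics, which is what the tangent method would propose, is the true arctic curve.

Some questions remain. Theorem \ref{gff} concerns the lines of octagons only. We expect the same Gaussian free field, in the coordinate $\zeta$, inside the strips. We also expect Airy fluctuations at generic points of the arctic curve.

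We have not treated the regime $n(1-q)\to0$, in which the number of relevant strips diverges. Theorem \ref{markov} holds for every $q$, and the commutativity of the transition matrices should be useful there.

Finally, one may impose the bound $T(i,j)<tc$ and the weight $q^{|T|}$ together. The argument that produces the Vandermonde factor in Theorem \ref{markov} then no longer applies, and we do not know the limit shape for a general profile.

\end{document}
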